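# A short proof that the Ising order field and its descendants are local operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann and Cadamuro proved that the form factor series of the massive Ising order field, and of its descendants, define closable operators affiliated with the local von Neumann algebras. We give a short, self-contained proof. The identity $\coth(x/2)=\tanh(x/2)+2/\sinh x$ collects all kinematic singularities of the series into one operator of norm one, and Cauchy's formula bounds what remains. Locality follows from a contour shift in one variable. The proof also gives polynomial energy bounds and a common invariant domain, and it allows all smooth test functions of compact support.

## 1. Introduction

### Previous results

The massive Ising model is the integrable quantum field theory in $1+1$ dimensions with scattering function $S=-1$. Its order field and form factors were found in [6, 7, 8], and the descendant fields in [9]. Lechner proved by an abstract argument that its local algebras $\mathcal A(O)$ are nontrivial [10, 11].

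Bostelmann and Cadamuro joined these two descriptions. Their main theorem [1, Theorem 5.6] says that the smeared form factor series define closable operators affiliated with $\mathcal A(O)$. They deduce that the fields determine the whole net by duality [1, Corollary 5.8]. Their proof has three main parts:

1. the characterization of local quadratic forms by six conditions on meromorphic functions of many variables [2, Theorem 5.4], and the verification of those conditions;
2. norm estimates for singular integral operators in many variables [1, Lemmas 5.3 and 5.4, Proposition 5.5], supported by two appendices;
3. a summability criterion [1, Proposition 3.3], based on estimates from [3].

The accounts [4, 5] follow the same route, and I know of no other proof. There is related work on the Euclidean Ising theory [14], the Federbush model [15] and sinh-Gordon two-point functions [16].

### What is new

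The proof below uses none of the three parts. Parts 2 and 3 are replaced by formula (10), which rewrites the series using only form factors at *real* rapidities, where they are bounded by 1. Part 1 is replaced by a contour shift in one variable. Descendants need no further kernel estimates, because they are commutators of the order field with conserved charges.

The conclusion is also stronger. The test function need not have an almost exponentially decaying Fourier transform, and the operators preserve a common domain. They satisfy polynomial energy bounds, which were expected but not proved in [1, §6.2].

Several ingredients are classical: Schur's Pfaffian identity [17], the Gaussian form of the order field [7, 8], Wick calculus [18], the link between descendants and charges [9], and the smearing of energy-bounded forms [13]. Combining Cauchy's formula with fermionic bounds is in the spirit of [10, 11]. Schur's identity, the reduction to odd power sums and the final commutant argument also occur in [1]; they are short, and we prove them here.

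Sections 3–6 prove the main theorem from textbook facts. Section 7 derives the duality statement and shows that the odd fields alone suffice for it. Like the theorem, the method is specific to $S=-1$.

## 2. Setting and statement

We use the conventions of [1], in units where the mass is 1.

**Fock space.** Let $\mathcal H$ be the antisymmetric Fock space over $L^2(\mathbb R,d\theta)$, with vacuum $\Omega$. Put
$$(z(\theta)\psi)_{n-1}=\sqrt n\,\psi_n(\theta,\cdot),\qquad z(u)=\int u(\theta)z(\theta)\,d\theta,\qquad z^\dagger(u)=z(\bar u)^*.$$
The canonical anticommutation relations give $\|z(u)\|=\|z^\dagger(u)\|=\|u\|_2$. Write $\Gamma(T)=\bigoplus_nT^{\otimes n}$ and $Z=\Gamma(-1)$.

Let $p(\theta_1,\dots,\theta_n)=\sum_j(\cosh\theta_j,\sinh\theta_j)$ and $p\cdot x=p^0x^0-p^1x^1$. The translation $U(x)$ multiplies wave functions by $e^{ip\cdot x}$, and the Hamiltonian $H$ multiplies them by $p^0$. Put
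$$K=1+H,\qquad \|\psi\|_r=\|K^r\psi\|,\qquad \mathcal D=\bigcap_r\operatorname{dom}K^r .$$

Let $\mathcal E$ consist of the finite-particle vectors whose wave functions are smooth and decay, with all derivatives, faster than every exponential. Let $\mathcal E_L\subset\mathcal E$ consist of those supported where all $|\theta_j|\le L$, and put $\mathcal E_c=\bigcup_L\mathcal E_L$. The space $\mathcal E_c$ is dense in $\mathcal D$ for every norm $\|\cdot\|_r$.

**Local algebras.** For $f\in C_c^\infty(\mathbb R^2)$ let $\tilde f(p)=\frac1{2\pi}\int f(x)e^{ip\cdot x}d^2x$ and $f^\pm(\theta)=\tilde f(\pm p(\theta))$. The wedge fields
$$\phi(f)=z^\dagger(f^+)+z(f^-),\qquad \phi'(f)=\big(z^\dagger(f^+)-z(f^-)\big)Z$$
are bounded. They preserve $\mathcal E$, as do $U(x)$ and $K^{\pm1}$. With $W=\{x:x^1>|x^0|\}$ and $W'=-W$, set
$$\mathcal A(W+x)=\{\phi(f):f\in C_c^\infty(W'+x)\}',\qquad \mathcal A(W'+x)=\{\phi'(f):f\in C_c^\infty(W+x)\}'.$$
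For a double cone $O=(W+x_1)\cap(W'+x_2)$, set $\mathcal A(O)=\mathcal A(W+x_1)\cap\mathcal A(W'+x_2)$.

This is the net of [1]. Since $\phi(f)$ is bounded, there is no need to exponentiate it. The reflection used in [1] is $(J\psi)_n=(-1)^{n(n-1)/2}\overline{\psi_n}$, and $\phi'(f)=J\phi(\overline{f(-\,\cdot)})J$.

A closed operator $A$ is *affiliated* with $\mathcal A(O)$ if $XA\subset AX$ for all $X\in\mathcal A(O)'$.

**The fields.** Define
$$F_{2k}=0,\qquad F_{2k+1}(\zeta)=\frac1{(2\pi i)^k}\prod_{1\le i<j\le 2k+1}\tanh\frac{\zeta_i-\zeta_j}2 .$$
Let $\Lambda_{\rm I}^\pm$ be the algebra of polynomials in the power sums $\pi_s(w)=\sum_jw_j^s$, $s\in\mathbb Z\setminus\{0\}$, that are unchanged when a pair $y,-y$ is added to the variables. Formally, the $\pi_s$ are free generators, and we require invariance under $\pi_s\mapsto\pi_s+y^s+(-y)^s$ for all $y>0$.

For $P\in\Lambda_{\rm I}^\pm$ and $g\in C_c^\infty(\mathbb R^2)$, put $G_N(\zeta)=\tilde g(p(\zeta))P(e^\zeta)F_N(\zeta)$ and
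$$A^{P,g}=\sum_{m,n}\int\frac{d^m\theta\,d^n\eta}{m!\,n!}\,G_{m+n}(\theta+i0,\eta+i\pi-i0)\,z^\dagger(\theta_1)\cdots z^\dagger(\theta_m)z(\eta_1)\cdots z(\eta_n).\tag{1}$$
Boundary values are taken from $0<\operatorname{Im}\zeta_1<\dots<\operatorname{Im}\zeta_{m+n}<\pi$. This is a sesquilinear form on $\mathcal E_c$: each matrix element is a finite sum of distributions applied to test functions.

**Theorem 1.** *Let $O$ be a double cone, $g\in C_c^\infty(O)$ and $P\in\Lambda_{\rm I}^\pm$. Then (1) is the form of an operator $A:\mathcal D\to\mathcal D$ whose adjoint also maps $\mathcal D$ to $\mathcal D$. There is an integer $d$, depending only on $P$, such that*
$$\|A\chi\|_r+\|A^*\chi\|_r\le C_{r,P,g}\,\|\chi\|_{r+d}\qquad(\chi\in\mathcal D,\ r=0,1,2,\dots).\tag{2}$$
*The closure $\bar A$ is affiliated with $\mathcal A(O)$, and $\mathcal E_c$ is a core for it.*

**Theorem 1 contains [1, Theorem 5.6].** In that theorem $\omega(E)=E^\alpha$ with $0<\alpha<1$, and $g$ lies in a subspace $\mathcal D_\alpha(O)$ of $C_c^\infty(O)$. The form domain $\mathcal H^{\omega,\rm f}$ consists of the finite-particle vectors in $\operatorname{dom}e^{\omega(H)}$. There are two assertions.

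- The form belongs to the class $\mathcal Q^\omega$. This means that $Ae^{-\omega(H)}$ and $e^{-\omega(H)}A$ are bounded between any two particle-number sectors. In particular, it is determined by its restriction to $\mathcal E_c$.
- It is the form of a closed operator affiliated with $\mathcal A(O)$, which has $\mathcal H^{\omega,\rm f}$ as a core and whose adjoint is defined on $\mathcal H^{\omega,\rm f}$.

Both follow from Theorem 1, because $K^de^{-\omega(H)}$ is bounded and $\mathcal E_c\subset\mathcal H^{\omega,\rm f}\subset\mathcal D$.

**Plan.** Call a sesquilinear form $\Phi$ on $\mathcal E$ a *local field* if it has these two properties:

- **(E)** $|\langle\psi,\Phi\chi\rangle|\le C\|\psi\|_k\|\chi\|_k$ for some $C$ and some integer $k\ge0$.
- **(L)** $[\phi(f),\Phi]=0$ for $f\in C_c^\infty(W')$, and $[\phi'(f),\Phi]=0$ for $f\in C_c^\infty(W)$.

Let $\sigma$ be the series (1) with $F$ in place of $G$. This is the order field at the origin. We show that $\sigma$ is a local field, and then pass from $\sigma$ to $A^{P,g}$.

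## 3. The order field as a Gaussian

### Wick calculus

A *symbol* is a formal sum
$$a=\sum_{m,n}\int a_{mn}(\theta,\eta)\,\xi^+(\theta_1)\cdots\xi^+(\theta_m)\,\xi^-(\eta_1)\cdots\xi^-(\eta_n)$$
in which all the $\xi^\pm(\theta)$ anticommute. The kernels are distributions of at most exponential growth, and only their parts antisymmetric in $\theta$ and in $\eta$ matter. Multiplying symbols means taking tensor products of kernels and reordering with signs. We write $\xi^\pm(u)=\int u(\theta)\xi^\pm(\theta)\,d\theta$.

Replacing $\xi^+$ by $z^\dagger$ and $\xi^-$ by $z$, in the displayed order, gives a form ${:}a{:}$ on $\mathcal E$. For one-particle wave functions $u,v\in\mathcal E$, let $\partial_{u,v}$ be the antiderivation with $\xi^+(\theta)\mapsto u(\theta)$ and $\xi^-(\theta)\mapsto v(\theta)$. The definition and the anticommutation relations give
$$z^\dagger(u)\,{:}a{:}={:}\xi^+(u)a{:}\,,\qquad {:}a{:}\,z(u)={:}a\,\xi^-(u){:}\,,\qquad [\,z(u)+z^\dagger(v),{:}a{:}\,\}={:}\partial_{u,v}a{:}\,.\tag{3}$$
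The last bracket is the commutator for even $a$ and the anticommutator for odd $a$.

If $B$ is a bounded operator on $L^2(\mathbb R)$ and $b=\iint B(\theta,\eta)\xi^+(\theta)\xi^-(\eta)$, then
$${:}e^b{:}=\Gamma(1+B).\tag{4}$$
Indeed, on antisymmetric $n$-particle functions, ${:}b^j{:}/j!$ acts as $\sum_{|I|=j}\prod_{i\in I}B_i$, where $I\subset\{1,\dots,n\}$ and $B_i$ acts on the $i$-th variable. Summing over $j$ gives $\prod_i(1+B_i)$.

### The symbol of $\sigma$

Put $\tau_{ij}=\tanh\frac{\zeta_i-\zeta_j}2$. For $N=2k+1$, Schur's identity is
$$\prod_{i<j}\tau_{ij}=\frac1{2^kk!}\sum_{\rho\in\mathfrak S_N}\operatorname{sgn}\rho\,\prod_{j=1}^k\tau_{\rho(2j-1)\,\rho(2j)}.\tag{5}$$
To prove it, write $\tau_{ij}=(w_i-w_j)/(w_i+w_j)$ with $w_j=e^{\zeta_j}$. The right side times $\prod_{i<j}(w_i+w_j)$ is an antisymmetric polynomial of degree $\binom N2$, hence a multiple of $\prod_{i<j}(w_i-w_j)$. So the right side is a constant $C_N$ times the left side. Divide by $\tau_{12}$ and let $w_2\to-w_1$. Since $\tau_{1j}\tau_{2j}\to1$, both sides reduce to the same expressions in $w_3,\dots,w_N$. Thus $C_N=C_{N-2}=\dots=C_1=1$.

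Define the odd functions $t$ and $c$, and the boundary values $c_\pm$, by
$$t(x)=\frac{\tanh(x/2)}{2\pi i},\qquad c(x)=t(x\pm i\pi)=\frac{\coth(x/2)}{2\pi i},\qquad c_\pm(x)=c(x\pm i0).$$

**Lemma 2.** *We have $\sigma={:}e^q\ell{:}$, where $\ell=\int(\xi^+(\theta)+\xi^-(\theta))\,d\theta$ and*
$$q=\frac12\iint t(\theta-\eta)\big(\xi^+(\theta)\xi^+(\eta)+\xi^-(\theta)\xi^-(\eta)\big)+\iint c_+(\theta-\eta)\,\xi^+(\theta)\xi^-(\eta).\tag{6}$$
*If $q_0$ is obtained from $q$ by replacing $c_+$ with $t$, then*
$$e^{q_0}\ell=\sum_{m,n}\frac1{m!\,n!}\int F_{m+n}(\theta,\eta)\,\xi^+(\theta_1)\cdots\xi^+(\theta_m)\xi^-(\eta_1)\cdots\xi^-(\eta_n).\tag{7}$$

*Proof.* Use the abbreviation
$$\int_{\mathcal C}h(\zeta)\xi(\zeta)=\int h(\theta+i0)\xi^+(\theta)\,d\theta+\int h(\eta+i\pi-i0)\xi^-(\eta)\,d\eta .$$
By antisymmetry, the terms of $\sigma$ with $m+n=N=2k+1$ together have the symbol
$$\frac1{N!}\int_{\mathcal C^N}F_N(\zeta)\,\xi(\zeta_1)\cdots\xi(\zeta_N).$$
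Insert (5). In each summand the factors depend on disjoint sets of variables, so its boundary value is the tensor product of theirs. All $N!$ permutations contribute equally, and the symbol equals
$$\frac1{k!}\Big(\frac12\int_{\mathcal C^2}t(\zeta-\zeta')\,\xi(\zeta)\xi(\zeta')\Big)^k\int_{\mathcal C}\xi=\frac{q^k}{k!}\,\ell .$$
Sum over $k$. The same calculation without the shift by $i\pi$ gives (7). ∎

In particular, $\sigma$ has tempered kernels and is defined on all of $\mathcal E$.

## 4. The energy bound

**Proposition 3.** *For $\psi,\chi\in\mathcal E_L$,*
$$|\langle\psi,\sigma\chi\rangle|\le e^{3L+5}\,\|\psi\|\,\|\chi\|.\tag{8}$$
*Consequently $\sigma$ satisfies (E) with $k=4$.*

*Proof.* **Step 1: remove the poles.** Since $\coth(x/2)=\tanh(x/2)+2/\sinh x$,
$$c_+(x)-t(x)=\frac1{\pi i\,\sinh(x+i0)}=\mathrm{p.v.}\,\frac1{\pi i\,\sinh x}-\delta(x).\tag{9}$$
Let $B$ be convolution with (9). Then $T=1+B$ is the Fourier multiplier
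$$\frac1\pi\int_{\mathbb R}\frac{\sin\lambda x}{\sinh x}\,dx=\tanh\frac{\pi\lambda}2 .$$
Hence $\|T\|\le1$ and $\|\Gamma(T)\|=1$.

We have $q=q_0+b$, with $b$ as in (4). Thus the symbol of $\sigma$ is $e^b$ times (7). As $e^b$ is even, we may place it between the $\xi^+$ and the $\xi^-$ in (7). By (4),
$$\boxed{\ \sigma=\sum_{m,n}\int\frac{d^m\theta\,d^n\eta}{m!\,n!}\,F_{m+n}(\theta,\eta)\;z^\dagger(\theta_1)\cdots z^\dagger(\theta_m)\,\Gamma(T)\,z(\eta_1)\cdots z(\eta_n).\ }\tag{10}$$
All arguments of $F$ are now real. In a matrix element between vectors of $\mathcal E_L$, they may be restricted to $[-L,L]$.

**Step 2: apply Cauchy's formula.** If $|\operatorname{Im}x|\le\pi/2$, then $\operatorname{Re}e^x\ge0$, so $|\tanh(x/2)|\le1$. Therefore $F_N$ is analytic and $|F_N|\le1$ wherever all $|\operatorname{Im}\zeta_j|\le\pi/4$.

Let $\gamma$ be the rectangle with corners $\pm(L+1)\pm i\pi/4$. Its length is $|\gamma|=4L+4+\pi$. For $\theta\in[-L,L]^N$,
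$$F_N(\theta)=\oint_{\gamma^N}F_N(\zeta)\prod_{j=1}^Nu_{\zeta_j}(\theta_j)\,d^N\zeta,\qquad u_\zeta(\theta)=\frac{1_{[-L,L]}(\theta)}{2\pi i\,(\zeta-\theta)} .$$
The integral $\int_{-L}^L|\zeta-\theta|^{-2}d\theta$ is at most $4$ on the horizontal sides of $\gamma$ and at most $1$ on the vertical sides. So $\|u_\zeta\|_2\le1/\pi$.

On $\mathcal E_L$, the $(m,n)$ term of (10) therefore equals
$$\frac1{m!\,n!}\oint_{\gamma^{m+n}}F_{m+n}(\zeta)\,z^\dagger(u_{\zeta_1})\cdots z^\dagger(u_{\zeta_m})\,\Gamma(T)\,z(u_{\zeta_{m+1}})\cdots z(u_{\zeta_{m+n}})\,d^{m+n}\zeta .$$
Its norm is at most $(|\gamma|/\pi)^{m+n}/(m!\,n!)$. These bounds sum to $e^{2|\gamma|/\pi}\le e^{3L+5}$, which proves (8).

**Step 3: sum over energy scales.** Take a smooth partition of unity $\sum_{j\ge0}\rho_j=1$ on $[1,\infty)$, with $\rho_j\ge0$ supported in $[e^{j-1},e^{j+1}]$. Let $\psi,\chi\in\mathcal E_c$. Since $K\ge e^{|\theta|}/2$ for every rapidity $\theta$ present, $\rho_j(K)\psi\in\mathcal E_{j+2}$. Also $\|\rho_j(K)\psi\|\le e^{-4(j-1)}\|\psi\|_4$. By (8),
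$$|\langle\psi,\sigma\chi\rangle|\le\sum_{i,j\ge0}e^{3(i+j+2)+5}\,e^{-4(i+j-2)}\,\|\psi\|_4\|\chi\|_4=C\,\|\psi\|_4\|\chi\|_4 .$$
Approximation by smooth cutoffs extends this to $\mathcal E$. ∎

## 5. Locality

The functions $f^\pm$ are entire, and $f^\pm(\zeta+i\pi)=f^\pm(\zeta-i\pi)=f^\mp(\zeta)$. For odd $s$, let $D_s=\big(i\partial_0-i\operatorname{sgn}(s)\,\partial_1\big)^{|s|}$. Integration by parts gives
$$(D_sf)^\pm(\zeta)=\pm e^{s\zeta}f^\pm(\zeta).\tag{11}$$

**Proposition 4.** *The form $\sigma$ satisfies (L).*

*Proof.* Write $\partial=\partial_{f^-,-f^+}$ and $Y=z(f^-)-z^\dagger(f^+)$. Since $\sigma$ is odd,
$$[\phi'(f),\sigma]=\{Y,\sigma\}Z,\qquad [\phi(f),\sigma]=\{Y,\sigma\}+2z^\dagger(f^+)\sigma-2\sigma z(f^-).$$
By (3) and Lemma 2,
$$\{Y,\sigma\}={:}(\partial q)\,e^q\ell+(\partial\ell)\,e^q{:}\,,\qquad z^\dagger(f^+)\sigma-\sigma z(f^-)={:}\big(\xi^+(f^+)+\xi^-(f^-)\big)e^q\ell{:}\,.$$
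So it suffices to show that $\partial\ell=0$ for both wedges, and that
$$\partial q=\begin{cases}0,& f\in C_c^\infty(W),\\ -2\xi^+(f^+)-2\xi^-(f^-),& f\in C_c^\infty(W').\end{cases}\tag{12}$$
From (6), using $t(-x)=-t(x)$ and $c_+(-x)=-c_-(x)$, we compute
$$\partial\ell=\int(f^--f^+)\,d\theta,\qquad \partial q=\xi^+\big(c_+*f^+-t*f^-\big)-\xi^-\big(c_-*f^--t*f^+\big).\tag{13}$$

Let $f\in C_c^\infty(W)$. For $x\in W$ and $0\le\lambda\le\pi$,
$$\operatorname{Im}\,p(\theta+i\lambda)\cdot x=\sin\lambda\,(x^0\sinh\theta-x^1\cosh\theta)\le0 .$$
Hence $f^-$ is bounded in the strip $0\le\operatorname{Im}\zeta\le\pi$, and $f^+$ is bounded in the strip $-\pi\le\operatorname{Im}\zeta\le0$. Applying this to $D_{\pm1}f$ and using (11) shows that they decay exponentially in these strips.

Now shift each integration contour across the corresponding strip. In $c_+*f^+$ the pole lies just above the real axis and we shift down. In $c_-*f^-$ it lies just below and we shift up. No pole is crossed, so
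$$\int f^+=\int f^-,\qquad c_+*f^+=t*f^-,\qquad c_-*f^-=t*f^+ .$$
Both expressions in (13) vanish.

For $f\in C_c^\infty(W')$ the two strips are interchanged, and the same shifts give
$$\int f^+=\int f^-,\qquad c_-*f^+=t*f^-,\qquad c_+*f^-=t*f^+ .$$
Again $\partial\ell=0$. Since $c_+-c_-=-2\delta$, formula (13) gives the second line of (12). ∎

## 6. Proof of Theorem 1

**Lemma 5.** *For $P\in\Lambda_{\rm I}^\pm$, the series (1) with $P(e^\zeta)F_N(\zeta)$ in place of $G_N$ defines a local field $\sigma_P$.*

*Proof.* First, $P$ involves only odd power sums. Let $I$ be the finite set of even indices that occur in $P$. As a polynomial in $(\pi_s)_{s\in I}$, it is periodic, hence constant, along each vector $(2y^s)_{s\in I}$. These vectors span $\mathbb C^I$, because distinct powers of $y$ are linearly independent. So $I$ is empty.

For odd $s$, let $Q_s$ be multiplication by $\sum_je^{s\theta_j}$. It preserves $\mathcal E$ and commutes with $K$, and $0\le Q_s\le(2K)^{|s|}$. Hence $\Phi\mapsto[Q_s,\Phi]$ preserves (E). We have
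$$[Q_s,z^\dagger(\theta)]=e^{s\theta}z^\dagger(\theta),\qquad [Q_s,z(\eta)]=-e^{s\eta}z(\eta)=e^{s(\eta+i\pi)}z(\eta).\tag{14}$$
By (11), $[Q_s,\phi(f)]=\phi(D_sf)$, and likewise for $\phi'$. Since $D_s$ does not enlarge supports, the Jacobi identity shows that $\Phi\mapsto[Q_s,\Phi]$ also preserves (L).

By (14), this commutator multiplies the kernels in (1) by $\pi_s(e^\zeta)$. Thus $\sigma_P$ is a linear combination of iterated commutators of the $Q_s$ with $\sigma$, which is a local field by Propositions 3 and 4. ∎

**Lemma 6.** *Let $\Phi$ be a local field and $g\in C_c^\infty(O)$. Then the form*
$$\Phi(g)=\frac1{2\pi}\int g(x)\,U(x)\Phi U(x)^*\,d^2x$$
*defines an operator $A$ with all the properties in Theorem 1, where $d=2k$ and $k$ is as in (E).*

*Proof.* Integration by parts gives $K\Phi(g)=\Phi(g)K+\Phi(i\partial_0g)$. Hence
$$K^n\Phi(g)=\sum_{j=0}^n\binom nj\,\Phi\big((i\partial_0)^jg\big)\,K^{n-j}.$$
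Take $n=k+r$, evaluate between $K^{-k}\psi$ and $\chi$, and use (E). This gives
$$|\langle K^r\psi,\Phi(g)\chi\rangle|\le C_{r,g}\,\|\psi\|\,\|\chi\|_{r+2k}\qquad(\psi,\chi\in\mathcal E).$$
The same holds for the adjoint form. Since $\mathcal E$ is a core for each $K^r$, we obtain an operator $A$ on $\mathcal D$ satisfying (2). Its adjoint is densely defined, so $A$ is closable. By (2), both $\mathcal E_c$ and $\mathcal E$ are cores for $\bar A$.

Write $O=(W+x_1)\cap(W'+x_2)$, and let
$$\mathcal G=\{\phi(f):f\in C_c^\infty(W'+x_1)\}\cup\{\phi'(f):f\in C_c^\infty(W+x_2)\}.$$
This set is closed under adjoints, and $\mathcal G'=\mathcal A(O)$. For $x\in O$ we have $W'+x_1-x\subset W'$ and $W+x_2-x\subset W$. So (L) gives $XA=AX$ on the core $\mathcal E$ for each $X\in\mathcal G$. As $X$ is bounded, $X\bar A\subset\bar AX$.

The bounded operators $X$ with $X\bar A\subset\bar AX$ form a unital algebra. It is strongly closed because $\bar A$ is closed. By the bicommutant theorem it contains $\mathcal G''=\mathcal A(O)'$. ∎

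Conjugation by $U(x)$ multiplies the kernels in (1) by $e^{i(p(\theta)-p(\eta))\cdot x}$, and $p(\theta)-p(\eta)=p(\theta,\eta+i\pi)$. Therefore $A^{P,g}=\sigma_P(g)$ on $\mathcal E_c$. Lemmas 5 and 6 prove Theorem 1. ∎

## 7. The fields determine the net

We now recover [1, Corollary 5.8]. This section uses two published results.

- The vacuum is cyclic and separating for $\mathcal A(W)$, its modular group is implemented by the boosts, and $\mathcal A(W)'=\mathcal A(W')$ [11, 12]. These facts are also taken as background in [1].
- Let $\Omega$ be cyclic and separating for a von Neumann algebra $\mathcal M$. A von Neumann subalgebra that is invariant under the modular group and has $\Omega$ as a cyclic vector equals $\mathcal M$ [19].

As in [1], let $\mathcal D_\alpha(O)$ consist of those $g\in C_c^\infty(O)$ for which $\tilde g$ and all its derivatives decay faster than $e^{-C|p|^\alpha}$ for every $C$. These spaces are nonzero, since they contain Gevrey bump functions. They are Poincaré covariant and stable under multiplication by plane waves.

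The *polar data* of a closed operator $V|A|$ are $V$ and the spectral projections of $|A|$. For an open region $R$, let $\mathcal B(R)$ be the von Neumann algebra generated by the polar data of all $\overline{A^{P,g}}$ with $g\in\mathcal D_\alpha(O)$ and $O\subset R$ a double cone. By Theorem 1, $\mathcal B(O)\subset\mathcal A(O)$. The net $\mathcal B$ is covariant, since a Poincaré transformation only moves $g$ and rescales the variables of $P$.

**Theorem 7.** *For every double cone $O$, with causal complement $O'$, the vacuum is cyclic and separating for $\mathcal B(O)$, and $\mathcal B(O')'=\mathcal A(O)$.*

*Proof.* The vacuum is separating because $\mathcal B(O)$ lies in a wedge algebra. For cyclicity, let $\psi\perp\mathcal B(O)\Omega$.

*The odd part of $\psi$ vanishes.* This step follows the idea in [1]. Choose $g\in\mathcal D_\alpha(O)$ with $\tilde g(p(0))\neq0$, and put $\Psi=A^{1,g}\Omega$. Its components are $\Psi_n=\tilde g(p(\theta))F_n(\theta)/\sqrt{n!}$. For odd $n$ they are real analytic and not identically zero, hence nonzero almost everywhere.

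For small $x^0$, the vector $e^{ix^0H}P(e^\theta)\Psi$ lies in the closure of $\mathcal B(O)\Omega$, as one sees by translating $g$. Its inner product with $\psi$ extends analytically to $\operatorname{Im}x^0>0$, so it vanishes for all $x^0$. By uniqueness of Fourier transforms,
$$\langle\psi,1_{[0,E]}(H)\,P(e^\theta)\Psi\rangle=0\qquad\text{for all }E\text{ and }P.$$
The tuples $\theta_1\le\dots\le\theta_n$, of any length, with energy at most $E$ form a compact space. The odd power sums separate its points: the growth of $\sum_je^{s\theta_j}$ as $s\to\infty$ determines the largest $\theta_j$, which can then be removed. By Stone–Weierstrass, $\overline{\psi_n}\Psi_n=0$ almost everywhere. So every vector orthogonal to $\mathcal B(O)\Omega$ is even.

*The even part of $\psi$ vanishes.* Let $V$ be the partial isometry in the polar decomposition of $\overline{A^{1,g}}$, and put $V(x)=U(x)VU(x)^*$. Then $V$ is odd, and $V\Omega\ne0$ because $\Psi\neq0$.

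For small $x$ we have $V(x)\in\mathcal B(O)$. So $V(x)\psi$ is odd and orthogonal to $\mathcal B(O)\Omega$, hence zero. Thus $VU(-x)\psi=0$ for small $x$. Analytic continuation along two independent timelike directions extends this to all $x$.

Let $x=(0,x^1)$ with $x^1\to+\infty$. By the Riemann–Lebesgue lemma, $U(x)$ tends weakly to the projection onto $\Omega$. Any $X\in\mathcal A(W)'$ eventually commutes with $V(x)$ and $V(x)^*$, so
$$\|V(x)X\Omega\|^2=\langle X^*X\Omega,U(x)V^*V\Omega\rangle\longrightarrow\|X\Omega\|^2\,\|V\Omega\|^2 .$$
The vectors $X\Omega$ are dense and $\|V(x)\|\le1$. Hence $0=\|V(x)\psi\|\to\|\psi\|\,\|V\Omega\|$, and $\psi=0$.

*Duality.* The algebra $\mathcal B(W)\subset\mathcal A(W)$ is boost invariant and has $\Omega$ as a cyclic vector. So it equals $\mathcal A(W)$, and likewise for every wedge. Since $O'=(W'+x_1)\cup(W+x_2)$,
$$\mathcal B(O')'=\mathcal A(W'+x_1)'\cap\mathcal A(W+x_2)'=\mathcal A(O).\qquad∎$$

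**Adding the even fields.** The net $\mathcal A_{\mathcal Q}$ in [1, Corollary 5.8] is generated in the same way from sums of the $A^{P,g}$ and certain even forms. Each of these even forms has a single nonzero form factor. It equals $\tilde g(p(\zeta))$ times an antisymmetric finite linear combination of products $\prod_{j=1}^{2k}e^{\nu_j\zeta_j}$, with $\nu_j\in\mathbb Z+\frac12$. The form is therefore a linear combination of smeared Wick products
$${:}\ell_{\nu_1}\cdots\ell_{\nu_{2k}}{:}\,,\qquad \ell_\nu=\int_{\mathcal C}e^{\nu\zeta}\xi(\zeta).$$

These products are local fields. On $\mathcal E_L$ they are bounded by $Ce^{\kappa L}$ for some integer $\kappa$, so Step 3 of Proposition 3 gives (E) with exponent $\kappa+1$. By (3), property (L) follows from
$$\int e^{\nu\theta}f^-(\theta)\,d\theta\pm e^{i\pi\nu}\int e^{\nu\theta}f^+(\theta)\,d\theta=0,$$
with the upper sign for $W'$ and the lower sign for $W$. To check this, shift the first contour by $\mp i\pi$ as in Section 5, and use $e^{-i\pi\nu}=-e^{i\pi\nu}$. The required decay comes from (11).

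Local fields form a vector space, and the proof of Lemma 6 applies unchanged to finite sums of smeared local fields. Hence $\mathcal B(O)\subset\mathcal A_{\mathcal Q}(O)\subset\mathcal A(O)$, so the vacuum is cyclic and separating for $\mathcal A_{\mathcal Q}(O)$. Moreover,
$$\mathcal B(O')\subset\mathcal A_{\mathcal Q}(O')\subset\mathcal A(O)'=\mathcal B(O').$$
Thus $\mathcal A_{\mathcal Q}(O')'=\mathcal A(O)$, which completes [1, Corollary 5.8].

*Remark.* The function $M^{\rm even}_{2k}$ printed in [1, §4] is a multiple of the Pfaffian of the rank-two matrix $\big(\sinh\frac{\zeta_i-\zeta_j}2\big)$, so it vanishes for $k\ge2$. The density statement [1, Proposition 4.3] therefore needs another choice, such as $\prod_{i<j}\sinh\frac{\zeta_i-\zeta_j}2$. The proof above does not use that statement and covers either choice.
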